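\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\ra{\rightarrow}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fm{{\mathfrak m}}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\Br{\mathrm{Br}}
\def\Spec{\operatorname{Spec}}
\def\Pu{k\{\!\{t\}\!\}}

\title[Rationality over local and Puiseux fields]{Rationality does not transfer from real and $p$-adic fields to Puiseux series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the real numbers, and over every $p$-adic field, we construct a
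one-parameter family of smooth projective sixfolds in which every closed
fiber is rational, while the fiber over the field of Puiseux series is not
stably rational, or even retract rational.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the Lefschetz principle for rationality has no real or
$p$-adic counterpart. For a field $k$ of characteristic zero, let
$$\Pu=\bigcup_{n\ge 1}k((t^{1/n}))$$
be the field of Puiseux series, and consider a smooth projective family over
a dense open subset of $\bA^1_k=\Spec k[t]$. When $k=\bC$, a standard
countability argument shows that if the fiber over $\Pu$ is irrational, then
so is the fiber over a very general complex number. This is how degeneration
arguments produce irrational complex varieties.

Degeneration also works over the real Puiseux field. Benoist and Pirutka
\cite{BP}, and Colliot-Th\'el\`ene, Pirutka, and Scavia \cite{CTPS}, have
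obtained geometrically rational varieties over non-archimedean real closed
fields that have semi-algebraically connected real locus and are not stably
rational. The passage to $\bR$ itself is left open in \cite{CTPS}. One is
led to ask whether irrationality over $\Pu$ always forces the irrationality
of some fiber over $k$.

For $k$ real or $p$-adic, $\Pu$ is an elementary extension of $k$, by the
theorems of Tarski and of Ax--Kochen--Ershov (see \cite{PR}). Hence the
answer is positive for families in which rationality is governed by a
first-order condition, such as the existence of a point or of a line. To our
knowledge the general case was open. The answer is negative:

\begin{theo}\label{theo:main}
Let $k$ be a field of characteristic zero, complete for a nontrivial
absolute value, and containing a non-square. For each $n\ge 6$ there is a
smooth projective family of $n$-folds $\cX\ra B$, over a dense open subset
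$B\subset\Spec k[t]$, with the following properties:
\begin{enumerate}
\item for every closed point $b\in B$, the fiber $\cX_b$ is rational over
the residue field of $b$;
\item the fiber of $\cX$ over $\Pu$ is not retract rational, and in
particular not stably rational.
\end{enumerate}
\end{theo}

Thus $\bC$ is the only local field of characteristic zero for which the
principle holds. The sixfolds are birational to explicit hypersurfaces
$$X_t\subset\bP^3\times\bP^4$$
of bidegree $(6,2)$, fibered in quadric threefolds over $\bP^3$.

The proof has two parts. To obtain rationality we construct a section of the
quadric bundle out of a polynomial approximation to $\sqrt{1+x}$ on a fixed
disc, with error small compared to $t$. Such an approximation exists for
each $t\in k^\times$, but its degree grows as $t$ tends to zero. To obtain
irrationality we let $t=0$. The hypersurface then acquires a component
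$S\times\bP^4$, where $S$ is a K3 surface. Over the generic point of $S$, the
rest of the hypersurface meets this component in a quadric without rational
points, and this traps an $R$-equivalence class.

Hassett, Pirutka, and Tschinkel \cite{HPT} combined sections of quadric
bundles with degeneration to find complex families having both rational and
irrational fibers; there the fibers with a section are exceptional.
Specialization of $R$-equivalence is due to Koll\'ar \cite{Kol04} and Madore
\cite{Mad}, and the idea of trapping classes by anisotropy in the special
fiber also comes from \cite{Kol04}. For uses of $R$-equivalence in
degeneration arguments, see \cite{CTP,FL}. It is known that rational points
over real function fields, and real algebraic cycles, are sensitive to the
archimedean property \cite{Duc,BW}. Theorem~\ref{theo:main} shows that
rationality is sensitive to it as well.

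Our examples are geometrically rational. They do not settle the analogous
question over the countable field $\overline{\bQ}$, and we do not know
whether six is the smallest possible dimension.

\section{Generalities}\label{sect:gen}

An integral variety $X$ over a field $K$ is {\em retract rational} if there
are dense open subsets $U\subset X$ and $V\subset\bA^N_K$, and morphisms
$U\ra V\ra U$ whose composition is the identity. This is a birational
property, implied by stable rationality. If $K$ is infinite and
$X\times\bP^m$ is retract rational then so is $X$, as one sees by
restricting to $X\times\{p\}$ for a general $p\in\bP^m(K)$.

Let $Y$ be a projective scheme over a field $F$. Then {\em $R$-equivalence}
is the equivalence relation on $Y(F)$ generated by
$\gamma(0)\sim\gamma(\infty)$, for $F$-morphisms $\gamma:\bP^1_F\ra Y$.

Valuations may have arbitrary rank. We need the following form of the
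specialization theorem of \cite{Kol04,Mad}, and include the proof.

\begin{lemm}\label{lemm:special}
Let $(L,\nu)$ be a valued field with divisible value group, valuation ring
$\cO$, and residue field $F$. Let $\cY\subset\bP^M_{\cO}$ be a closed
subscheme and $\gamma:\bP^1_L\ra\cY_L$ a morphism. Then the reductions of
$\gamma(0)$ and $\gamma(\infty)$ are $R$-equivalent in $\cY_F$.
\end{lemm}

\begin{proof}
Write
$$\gamma(s)=\sum_{j=0}^d c_js^j,\qquad c_j\in L^{M+1},\quad c_0,c_d\ne0,$$
so that $\gamma(0)=[c_0]$ and $\gamma(\infty)=[c_d]$. Let $\nu(c_j)$ be the
least valuation of a coordinate of $c_j$. Let $0=j_0<\dots<j_l=d$ be the
abscissas of the vertices of the Newton polygon of the points
$(j,\nu(c_j))$.

Fix $i$ with $1\le i\le l$. By divisibility there is an $a\in L^\times$ such
that $-\nu(a)$ is the slope of the $i$-th edge. Choose $b\in L^\times$ with
$\nu(b)=\nu(a^{j_i}c_{j_i})$. Then $\gamma(as)/b$ has coefficients in $\cO$.
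Its reduction has lowest term in degree $j_{i-1}$ and highest term in degree
$j_i$, and satisfies the homogeneous equations of $\cY_F$. It therefore
defines a morphism $\bP^1_F\ra\cY_F$ taking $0$ and $\infty$ to the
reductions of $[c_{j_{i-1}}]$ and $[c_{j_i}]$. These morphisms form the
required chain.
\end{proof}

\begin{lemm}\label{lemm:extend}
Let $K\supset k$ be a field with a valuation $\nu$ that is trivial on $k$
and has residue field $k$. For every extension $F/k$ there is a henselian
valued extension $L$ of $K$ with residue field $F$ and divisible value
group.
\end{lemm}

\begin{proof}
Choose a $k$-basis $(e_i)$ of $F$ and put
$\nu(\sum a_i\otimes e_i)=\min\nu(a_i)$ on $K\otimes_kF$. An element of
value zero reduces to a nonzero element of $F$, so $\nu$ is additive on
products. Thus $K\otimes_kF$ is a domain, and $\nu$ is a valuation on its
fraction field with residue field $F$. Let $L$ be an algebraic valued
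extension of this field that is maximal among those with residue field $F$.
Henselization does not change the residue field. Neither does adjoining an
$\ell$-th root of an element whose value is not divisible by the prime
$\ell$. So $L$ is henselian with divisible value group.
\end{proof}

For $g,h\in k(x)^\times$ let $(g,h)\in\Br(k(x))$ be the class of the
quaternion algebra. It vanishes if and only if $g=a^2-hb^2$ for some
$a,b\in k(x)$. We use Faddeev's theorem \cite[\S6.4]{GS}: in characteristic
zero, a class in $\Br(k(x))$ with trivial residue at every closed point of
$\bA^1_k$ comes from $\Br(k)$.

\section{Quadric threefold bundles}\label{sect:quadric}

From now on $k$ is as in Theorem~\ref{theo:main}. In the archimedean case
$k=\bR$, and we use the usual absolute value. Extend $|\cdot|$ to an
algebraic closure $\bar k$, and set
$$\rho=\min(1,|4|).$$
Fix a non-square $c\in k$, and $\delta\in k$ with $0<|\delta|\le\rho^2/2$.
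Over $\bR$ one may take $c=-1$ and $\delta=1/2$.

Let $x,y,z$ be affine coordinates on $\bP^3$, and $u_0,\dots,u_4$
homogeneous coordinates on $\bP^4$. Put
\begin{align*}
f&=x^4+y^4+z^4-1,\\
q_t&=u_0^2-x(x-\delta)u_1^2-cu_2^2-t^2u_3^2,\\
q'&=u_4^2-(1+x)u_3^2-u_2u_3.
\end{align*}
For an element $t$ of an extension $K/k$, let
$X_t\subset\bP^3_K\times\bP^4_K$ be the hypersurface of bidegree $(6,2)$
obtained by homogenizing
\begin{equation}\label{eqn:main}
\Phi_t=(f+t)\,q_t+yf\,q'.
\end{equation}

\begin{prop}\label{prop:rattest}
Let $t\in K^\times$. Then $X_t$ is a geometrically integral sixfold. It is
rational over $K$ if $q_t$ and $q'$ have a common nontrivial zero over
$K(x)$.
\end{prop}

\begin{proof}
As a quadratic form over $K(x,y,z)$, $\Phi_t$ is the orthogonal sum of
$$\langle\, f+t,\ -x(x-\delta)(f+t),\ yf\,\rangle$$
and a binary form in $u_2,u_3$. The determinant of the binary form restricts
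to $ct^2(f+t)^2\neq0$ on $y=0$. So the generic fiber of $X_t\ra\bP^3$ is a
smooth quadric threefold. The coefficients $f+t$ and $yf$ are coprime over
$\bar K$, and $\Phi_t$ has degree exactly six in $x,y,z$. By Gauss's lemma
$X_t$ is geometrically integral.

A common zero of $q_t$ and $q'$ is a rational point of the generic fiber.
Projection from this point shows that the generic fiber is rational over
$K(x,y,z)$.
\end{proof}

\begin{rema}
The point $(\sqrt c:0:1:0:0)$ is a common zero of $q_t$ and $q'$. Hence
$X_t$ is always rational over $K(\sqrt c)$.
\end{rema}

Let $S\subset\bP^3_k$ be the smooth quartic surface $f=0$. Since
$\Phi_0=f\cdot(q_0+yq')$, the special fiber is a union
\begin{equation}\label{eqn:union}
X_0=(S\times\bP^4)\cup Z,
\end{equation}
where $Z$ is the hypersurface of bidegree $(2,2)$ given by $q_0+yq'=0$.

\section{$R$-equivalence on the special fiber}\label{sect:special}

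Let $F=k(S)$, and let $\eta\in S(F)$ be the point given by the generic point
of $S$. We study the subset
$$\Pi=\{\eta\}\times\bP^4(F)\subset X_0(F).$$

\begin{lemm}\label{lemm:aniso}
The form $q_0+yq'$ is anisotropic over $F$. In other words,
$\Pi\cap Z(F)=\emptyset$.
\end{lemm}

\begin{proof}
The section $y=0$ of $S$ is the smooth plane quartic
$C=\{x^4+z^4=1\}$. Let $A$ be the local ring of $S$ at the generic point of
$C$; it is a discrete valuation ring with uniformizer $y$ and residue field
$k(C)$. Suppose that $(u_0,\dots,u_4)\in A^5$ is a zero of $q_0+yq'$, with
some $u_i$ a unit. Reducing modulo $y$ gives
$$\bar u_0^2-c\,\bar u_2^2=x(x-\delta)\,\bar u_1^2\quad\text{in } k(C).$$
Compare orders of vanishing at the $k$-point $(x,z)=(0,1)$ of $C$, where $x$
is a local parameter. As $c$ is not a square in $k$, the left side is
nonzero of even order unless $\bar u_0=\bar u_2=0$. The right side is
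nonzero of odd order unless $\bar u_1=0$. Hence
$\bar u_0=\bar u_1=\bar u_2=0$.

It follows that $q_0(u)\in y^2A$, so $q'(u)\in yA$. This says that
$$\bar u_4^2=(1+x)\,\bar u_3^2.$$
The function $1+x$ has simple poles at the points of $C$ at infinity, so it
is not a square in $k(C)$. Thus $\bar u_3=\bar u_4=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:trap}
The set $\Pi$ is a union of $R$-equivalence classes in $X_0(F)$.
\end{prop}

\begin{proof}
Let $\gamma:\bP^1_F\ra(X_0)_F$ be a morphism sending some $F$-point into
$\Pi$. By Lemma~\ref{lemm:aniso} its image is not contained in $Z_F$. The
image is irreducible, so by \eqref{eqn:union} it lies in $S_F\times\bP^4$.
Projecting, we get a morphism $\bP^1_F\ra S_F$ whose image contains $\eta$.

If this morphism were nonconstant, it would spread out to a family of
rational curves dominating $S$, and $S_{\bar k}$ would be uniruled. But a
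smooth projective variety with trivial canonical bundle in characteristic
zero is not uniruled \cite[IV.1.11]{Kol96}. So the morphism is constant with
value $\eta$, and $\gamma(\bP^1(F))\subset\Pi$.
\end{proof}

\section{Failure of retract rationality}\label{sect:irr}

\begin{prop}\label{prop:irr}
Let $K\supset k$ be a field with a valuation $\nu$ that is trivial on $k$
and has residue field $k$. If $t\in K^\times$ and $\nu(t)>0$, then $X_t$ is
not retract rational over $K$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemm:extend} with $F=k(S)$, to obtain a henselian valued
field $L$ with valuation ring $\cO$ and maximal ideal $\fm\ne0$. Equation
\eqref{eqn:main} defines a closed subscheme $\cY$ of
$(\bP^3\times\bP^4)_{\cO}$ with fibers $(X_t)_L$ and $(X_0)_F$. Let
$e=(0:0:0:0:1)$, let $s_0\in S(k)$ be the point $(x,y,z)=(0,1,0)$, and put
$$p_1=(\eta,e),\qquad p_2=(s_0,e)\qquad\text{in } X_0(F).$$
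Then $p_1\in\Pi$ and $p_2\notin\Pi$.

Suppose that $X_t$ is retract rational, and let $U\ra V\ra U$ be as in the
definition. We first lift $p_1$ and $p_2$ to $U(L)$. Work in the affine
chart $u_4=1$. At either point we have $f=q_0=0$, $q'=1$, and $y\neq0$, so
$$\frac{\partial\Phi_0}{\partial y}(p_i)=4y(p_i)^4\ne0.$$
By Hensel's lemma, every lift to $\cO^6$ of the coordinates
$(x,z,u_0,u_1,u_2,u_3)$ of $p_i$ extends to a point of $\cY(\cO)$ reducing
to $p_i$. These lifts form a coset of $\fm^6$, which is Zariski dense in
$\bA^6_L$. Since $X_t\setminus U$ has dimension at most five, we can choose
$P_i\in U(L)$ reducing to $p_i$.

Join the images of $P_1$ and $P_2$ in $V\subset\bA^N$ by a line, and map
this line back to $U_L$. As $X_t$ is projective, we obtain a morphism
$\gamma:\bP^1_L\ra\cY_L$, which we parametrize so that $\gamma(0)=P_1$ and
$\gamma(\infty)=P_2$. By Lemma~\ref{lemm:special}, applied in the Segre
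embedding, $p_1$ and $p_2$ are $R$-equivalent in $(X_0)_F$. This contradicts
Proposition~\ref{prop:trap}.
\end{proof}

\section{Construction of sections}\label{sect:sections}

\begin{prop}\label{prop:section}
Let $k'\subset\bar k$ be a finite extension of $k$ and let
$t\in (k')^\times$. Then $q_t$ and $q'$ have a common nontrivial zero over
$k'(x)$.
\end{prop}

\begin{proof}
The binomial series
$$\sqrt{1+x}=\sum_{j\ge0}\binom{1/2}{j}x^j$$
has radius of convergence at least $\rho$. For $k=\bR$ this is classical,
and otherwise it follows from the integrality of $4^j\binom{1/2}{j}$. Finite
extensions of $k$ are complete, so for $a\in\bar k$
\begin{equation}\label{eqn:square}
|a|<\rho\quad\Longrightarrow\quad
1+a\ \text{ is a nonzero square in } k(a).
\end{equation}

Let $r_N\in\bQ[x]$ be the $N$-th partial sum of the series. The polynomials
$r_N^2-(1+x)$ tend to zero uniformly on the disc
$$D=\{\xi\in\bar k:|\xi|\le\rho/2\}.$$
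Choose $N$ so large that $w=r_N^2-(1+x)$ satisfies
$$|c\,w(\xi)^2/t^2|<\rho\qquad\text{for all }\xi\in D.$$
Consider the polynomials
$$g=t^2+cw^2,\qquad h=x(x-\delta).$$
We claim that $(g,h)=0$ in $\Br(k'(x))$.

Let $\xi\in\bar k$. There are two cases:
\begin{itemize}
\item If $\xi\in D$, then $g(\xi)=t^2(1+c\,w(\xi)^2/t^2)$ is a nonzero
square in $k'(\xi)$, by \eqref{eqn:square}.
\item If $\xi\notin D$, then $|\delta/\xi|<\rho$, so
$h(\xi)=\xi^2(1-\delta/\xi)$ is a nonzero square in $k'(\xi)$.
\end{itemize}
Thus at each closed point of $\bA^1_{k'}$, one of $g$ and $h$ is a square in
the completion of $k'(x)$, and $(g,h)$ has trivial residue. By Faddeev's
theorem $(g,h)$ comes from $\Br(k')$. It vanishes over $k'((1/x))$, where
$h$ is a square, and $\Br(k')\ra\Br(k'((1/x)))$ is injective. This proves
the claim.

We may therefore write $g=a^2-hb^2$ with $a,b\in k'(x)$. At the point
$$(u_0:u_1:u_2:u_3:u_4)=(a:b:w:1:r_N)$$
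we have
$$q_t=a^2-hb^2-cw^2-t^2=0,\qquad q'=r_N^2-(1+x)-w=0.$$
This is the required zero.
\end{proof}

The degree of these sections increases as $t\ra0$. No other construction
can give parametrizations of bounded degree:

\begin{coro}
Let $k$ be $\bR$ or a $p$-adic field, and let $d\ge1$. For all sufficiently
small $t\in k^\times$, there is no birational map from $X_t$ to $\bA^6_k$
such that the map and its inverse are given, in the chart $u_4=1$, by ratios
of polynomials of degree at most $d$.
\end{coro}

\begin{proof}
Suppose that such maps exist along a sequence $t_i\ra0$. Let $K$ be the
ultrapower of $k$ for a non-principal ultrafilter $\cU$ on the index set,
and let $t\in K^\times$ be the class of $(t_i)$. For fixed $d$ the existence
of the maps is a first-order condition on the parameter, so $X_t$ is
rational over $K$ by \L o\'s's theorem.

The classes of bounded sequences form a valuation ring of $K$ containing
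$k$. Since $k$ is locally compact, the limit along $\cU$ identifies its
residue field with $k$, and $t$ lies in its maximal ideal. This contradicts
Proposition~\ref{prop:irr}.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

Regard $t$ as an indeterminate.
\begin{enumerate}
\item By Proposition~\ref{prop:rattest}, $X_t$ is a geometrically integral
sixfold over $k(t)$. Choose a projective resolution of singularities. It
spreads out to a smooth projective family $\cX\ra B$ over a dense open
subset $B\subset\bA^1_k\setminus\{0\}$. After shrinking $B$, the fiber
$\cX_b$ is birational to $X_{t(b)}$ over the residue field of $b$, for every
$b\in B$.
\item If $b$ is a closed point, its residue field is a finite extension of
$k$. Propositions~\ref{prop:section} and \ref{prop:rattest} show that
$\cX_b$ is rational over this field.
\item The $t$-adic valuation on $\Pu$ is trivial on $k$ and has residue
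field $k$. By Proposition~\ref{prop:irr}, the fiber of $\cX$ over $\Pu$ is
not retract rational.
\end{enumerate}
This proves the theorem for $n=6$. For $n>6$, take $\cX\times\bP^{n-6}$.
\qed

\end{document}
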